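\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\boldsymbol\delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}

\begin{document}

\begin{center}
{\Large\bf Optimal Berry--Esseen rates on the Wiener space:\\ universal constants and resonances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

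{\small\noindent{\bf Abstract}: Let $F$ be a vector of $d$ multiple Wiener--It\^o integrals of order $q$ with identity covariance, and let $N$ be standard Gaussian in $\R^d$. We prove that
\[
d_{TV}(F,N)\le C\big(|E[F^{\otimes3}]|+E|F|^4-E|N|^4\big),
\]
where $C$ is an absolute constant: it depends neither on $q$ nor on $d$. This is new already for $d=1$. The reverse inequality holds with a constant that is exponentially small in $q$, and an exponential loss is unavoidable. We also determine the optimal rate when the components have different orders. In that case the third and fourth cumulants give the rate if and only if no order is a sum of four or more of the orders.}

\section{Introduction and main results}

Consider an isonormal Gaussian process over a real separable Hilbert space $\HH$, and write $I_q(f)$ for the multiple Wiener--It\^o integral of order $q$ of a symmetric kernel $f$. By the fourth moment theorem of Nualart and Peccati \cite{NuPe}, unit-variance integrals of a fixed order are asymptotically standard Gaussian exactly when their fourth cumulant $\kappa_4$ tends to zero. Moreover, the total variation distance to the Gaussian law is at most $2\sqrt{\kappa_4/3}$ (see \cite{NP09} and \cite[Chapter 5]{NPbook}). This bound is the same for all orders, but it is often much too large. The correct size was found by Bierm\'e, Bonami, Nourdin and Peccati for test functions with a bounded second derivative, and then by Nourdin and Peccati in total variation.

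\begin{thm}[See \cite{BBNP,NP15}]\label{t:old}
Fix $q\ge2$, and suppose that the unit-variance integrals $F_n=I_q(f_n)$ converge in law to $N\sim\mathcal N(0,1)$. Then the distance between $F_n$ and $N$, in either of the two senses above, lies between two positive multiples of $\max\{|E[F_n^3]|,E[F_n^4]-3\}$. The multiples may depend on $q$ and on the sequence.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The upper bound in \cite[Theorem 1.9]{BBNP} is worded with a constant chosen before $q$. Its proof, however, rests on \cite[Proposition 4.3]{BBNP}, whose constants depend on $q$.
\item Ebina, Nourdin and Peccati \cite{ENP} obtained the same rate for Sobolev norms of densities. Mansanarez, Poly and Swan \cite{MPS} proved Edgeworth expansions of every order in total variation, and Mansanarez \cite{Man} extended them to scalar sums of chaoses. In all these results the constants depend on the order of the chaos.
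\item For vectors whose components have one common order, the optimal rate is due to Chen \cite{Chen} for a smooth distance. Chen, Chen and Liu \cite{CCL} obtained it for the total variation, Kolmogorov, Wasserstein and Sobolev distances. Their theorem is asymptotic, with constants that may depend on the order, the dimension and the sequence. They leave open the case of different orders, for which they expect that higher cumulants may be needed.
\end{enumerate}
\end{rem}

Two questions therefore remain.

\begin{probl}\label{p:main}
{\rm(a)} Can the constants be chosen independently of the order and of the dimension?
{\rm(b)} What is the optimal rate when the components have different orders?
\end{probl}

We answer both. Throughout, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm of a vector or tensor, $\|\phi\|_\infty=\sup_x|\phi(x)|$, and $N\sim\mathcal N(0,I_d)$. We write $\kappa_j(F)\in(\R^d)^{\otimes j}$ for the $j$th cumulant tensor of $F$, and $H_j(x)=(-1)^je^{|x|^2/2}\nabla^je^{-|x|^2/2}$ for the $j$th Hermite tensor.

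\begin{defi}
A {\it normalized chaotic vector} is a vector $F=(F_1,\dots,F_d)$ such that $F_i=I_{q_i}(f_i)$, $q_i\ge1$, and $E[F_iF_j]=\delta_{ij}$. We put $p=\min_iq_i$ and $q=\max_iq_i$, and we call $F$ {\it homogeneous} if $p=q$. A {\it resonance of length} $\ell\ge3$ is a tuple of indices $(j,i_1,\dots,i_\ell)$, repetitions allowed, such that $q_j=q_{i_1}+\dots+q_{i_\ell}$. We set
\[
\Delta(F)=E|F|^4-E|N|^4,\qquad
\cR(F)=\Big(\sum_{\text{resonances}}E[F_jF_{i_1}\cdots F_{i_\ell}]^2\Big)^{1/2},
\]
\[
M(F)=|\kappa_3(F)|+\Delta(F)+\cR(F).
\]
\end{defi}

One has $\Delta(F)\ge0$, and $\cR(F)=0$ whenever $q<3p$. For $d=1$, $M(F)=|E[F^3]|+E[F^4]-3$. Any invertible covariance can be reduced to the identity by a linear map that preserves the orders.

\begin{defi}
For $r=0,1,2$, let $d_r(F,N)$ be the supremum of $|E[h(F)]-E[h(N)]|$ over all $h\in C^r(\R^d)$ with $\|\nabla^rh\|_\infty\le1$. Let $d_{Kol}(F,N)$ be the uniform distance between the distribution functions of $F$ and $N$.
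\end{defi}

Thus $d_0=2d_{TV}$, $d_1$ is the Wasserstein distance, and $d_2$ is the distance of \cite{BBNP}.

\begin{thm}[Upper bounds]\label{t:upper}
Let $r\in\{0,1,2\}$.
\begin{enumerate}
\item[\rm(i)] There is an absolute constant $C$ such that every homogeneous normalized chaotic vector, of any order and any dimension, satisfies
\begin{equation}\label{e:main}
d_r(F,N)\le C\big(|\kappa_3(F)|+\Delta(F)\big).
\end{equation}
More precisely, if $\|\nabla^rh\|_\infty\le1$, then
\begin{equation}\label{e:edge}
\Big|E[h(F)]-E[h(N)]-\tfrac16E\big[h(N)\langle\kappa_3(F),H_3(N)\rangle\big]\Big|\le C\Delta(F).
\end{equation}
\item[\rm(ii)] Every normalized chaotic vector satisfies $d_r(F,N)\le C_qM(F)$, where $C_q$ depends only on the largest order $q$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The case $d=1$, $r=2$ of \eqref{e:main} proves \cite[Theorem 1.9]{BBNP} as it is worded.
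\item By \eqref{e:edge}, $d_{TV}(F,N)=\frac1{12}E|\langle\kappa_3(F),H_3(N)\rangle|+O(\Delta(F))$ with an absolute implied constant. For $d=1$ the leading term equals $\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}|E[F^3]|$.
\item For homogeneous $F$ one has $|\kappa_3(F)|\le2\sqrt{\Delta(F)}$ (Lemma \ref{l:cum}), so that $d_{TV}(F,N)\le C\sqrt{\Delta(F)}$ with $C$ absolute. The multidimensional bounds of this type in \cite{NPS} (with a logarithmic factor) and \cite{HMP} have constants depending on $d$ and $q$.
\end{enumerate}
\end{rem}

\begin{thm}[Lower bounds]\label{t:lower}
There is $c_{d,q}>0$, depending only on $d$ and $q$, such that every normalized chaotic vector satisfies
\[
\min\{d_{Kol}(F,N),d_0(F,N),d_1(F,N),d_2(F,N)\}\ge c_{d,q}\,M(F).
\]
For homogeneous vectors one can take $c_{d,q}=(c_d)^q$, with $c_d>0$ depending only on $d$.
\end{thm}

Hence $M(F)$ is the optimal rate for every choice of the orders, with no smallness or non-degeneracy assumption. One might hope for more: a universal constant in the lower bound, or $|\kappa_4(F)|$ in place of its trace $\Delta(F)=\sum_{i,j}\kappa_4(F)_{iijj}$ in \eqref{e:main}, or a rate without $\cR(F)$. All three hopes are false.

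\begin{thm}[Sharpness]\label{t:sharp}
\begin{enumerate}
\item[\rm(i)] For all $q\ge2$ and $\tau\in(0,1]$ there is a unit-variance $F=I_q(f)$ with $\tau/2\le M(F)\le\tau$ and $d_{TV}(F,N)\le C\sqrt\tau\,3^{-q/2}$, where $C$ is absolute.
\item[\rm(ii)] For each $q\ge3$ there is a sequence of homogeneous normalized vectors of order $q$ and dimension $d\to\infty$ such that $\kappa_3(F)=0$, $|\kappa_4(F)|=O(d^{-1+2/q})$ and $d_{TV}(F,N)\to1$.
\item[\rm(iii)] If $(q_1,\dots,q_d)$ has a resonance of length $\ell$, there are normalized vectors $F_\varepsilon$ with these orders such that, as $\varepsilon\to0$,
\[
\Delta(F_\varepsilon)+\sum_{j=3}^\ell|\kappa_j(F_\varepsilon)|=O(\varepsilon^2)\quad\text{and}\quad d_{Kol}(F_\varepsilon,N)\ge c\,\varepsilon .
\]
\end{enumerate}
\end{thm}

Since $\Delta(F)\le d\,|\kappa_4(F)|$, the bound \eqref{e:main} gives $d_{TV}(F,N)\le C(|\kappa_3(F)|+d\,|\kappa_4(F)|)$. By (ii), no smaller power of $d$ works for all orders. Part (iii) leads to the exact range of the ``barrier of third and fourth cumulants'' of \cite{BBNP}.

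\begin{cor}\label{c:barrier}
Fix $(q_1,\dots,q_d)$. The distance $d_{TV}(F,N)$ is comparable to $|\kappa_3(F)|+|\kappa_4(F)|$, uniformly over normalized vectors with these orders, if and only if there is no resonance of length at least $4$. This is the case in particular when $q<4p$.
\end{cor}

We do not know the best base of the exponential in Theorem \ref{t:lower}, nor whether $\Delta(F)$ may be replaced by $|\kappa_4(F)|$ in \eqref{e:main} when $q=2$.

The proof of \eqref{e:main} uses no contraction estimates and no hypercontractivity. Its starting point is the spectral viewpoint of \cite{Led,ACP}, together with an idea of \cite{MPS,Man}: once the first Hermite modes of a test function are removed, one can invert a shifted Ornstein--Uhlenbeck operator and gain a second factor of the centered Malliavin matrix. We use a continuous-time form of that idea, in which the Ornstein--Uhlenbeck flow is run backwards on this matrix. We also localize, as is common in Malliavin calculus (see e.g.\ \cite{BC}). The main new tool is a majorant $\Theta$ of the centered Malliavin matrix that has a Lipschitz logarithm and mean $O(\Delta(F))$. It yields weighted Poincar\'e inequalities, which take the place of higher moment bounds.

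\subsection{Plan}

Section \ref{s:gauss} fixes the notation, and Section \ref{s:stein} collects bounds on Stein's equation and on cumulants. The core of the argument is Section \ref{s:tech}. Theorems \ref{t:upper} and \ref{t:lower} are proved in Section \ref{s:proofs}, and Theorem \ref{t:sharp} and Corollary \ref{c:barrier} in Section \ref{s:ex}.

\section{Gaussian analysis and Malliavin calculus}\label{s:gauss}

See \cite{Janson,NPbook} for background. From now on $F$ is a normalized chaotic vector, $\Delta=\Delta(F)$, and
\[
\varrho=q/p,\qquad\lambda_i=q_i/p\in[1,\varrho],\qquad\Lambda=\mathrm{diag}(\lambda_i),\qquad k=\lfloor2\varrho\rfloor+1,\qquad m=k+1 .
\]
Note that $k>2\varrho$. Unless otherwise stated, {\it $C$ depends only on $\varrho$}. In the homogeneous case $\varrho=1$, $k=3$, $m=4$, and $C$ is absolute.

\subsection{Multiple integrals}

Let $J_n$ be the projection on the $n$th chaos. We say that $Y$ has degree at most $n$ if it lies in the sum of the chaoses of order at most $n$. For such $Y$, hypercontractivity \cite[Chapter V]{Janson} and H\"older's inequality give
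\begin{equation}\label{e:hyper}
\|Y\|_s\le(s-1)^{n/2}\|Y\|_2\le(9s)^{n/2}\|Y\|_1,\qquad s\ge2 .
\end{equation}
For symmetric kernels $f,g$ of orders $a,b$, one has (see \cite{NR})
\[
(a+b)!\,|f\widetilde\otimes g|^2=a!\,b!\sum_{r=0}^{a\wedge b}\binom ar\binom br|f\otimes_rg|^2 .
\]
Applying this to the top term of $E[F_i^2F_j^2]=\sum_nE[J_n(F_iF_j)^2]$, we get
\begin{equation}\label{e:Delta}
\Delta=\sum_{i,j}\Big\{\sum_{0<n<q_i+q_j}E[J_n(F_iF_j)^2]
+q_i!\,q_j!\sum_{\substack{1\le r\le q_i\wedge q_j\\2r<q_i+q_j}}\binom{q_i}r\binom{q_j}r|f_i\otimes_rf_j|^2\Big\}.
\end{equation}

We also need the {\it diagram formula} \cite[Chapter 7]{PT}. The expectation of a product of multiple integrals is the sum of the full contractions of their kernels, taken over all pairings of the arguments that never pair two arguments of the same kernel. Each pairing defines a multigraph whose vertices are the kernels. The joint cumulant is the same sum restricted to connected multigraphs.

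\subsection{Malliavin operators}

Let $D,\delta,L$ be the derivative, the divergence and the Ornstein--Uhlenbeck generator. We rescale them as $\sD=p^{-1/2}D$, $\sd=p^{-1/2}\delta$ and $\sL=p^{-1}L$, so that $\sL F_i=-\lambda_iF_i$. For smooth $Y,Z$ and a smooth $\HH$-valued $u$,
\begin{equation}\label{e:ibp}
E[Y\sL Z]=-E\langle\sD Y,\sD Z\rangle,\quad E\langle\sD Y,u\rangle=E[Y\sd u],\quad E[(\sd u)^2]\le E|u|^2+E|\sD u|^2 .
\end{equation}
If $Y$ is Hilbert-valued and has degree at most $2q$, then
\begin{equation}\label{e:bern}
E|\sD Y|^2\le2\varrho\,E|Y|^2,\qquad E|\sL Y|^2\le4\varrho^2E|Y|^2 .
\end{equation}
Define the matrices $\Gamma=(\langle\sD F_i,\sD F_j\rangle)_{i,j}$ and $U=\Gamma-\Lambda$. Since $2U_{ij}=(\sL+\lambda_i+\lambda_j)(F_iF_j-\delta_{ij})$, formula \eqref{e:Delta} gives
\begin{equation}\label{e:U}
U_{ij}=\sum_{0<n<q_i+q_j}\frac{q_i+q_j-n}{2p}J_n(F_iF_j),\qquad E|U|^2\le\varrho^2\Delta .
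\end{equation}
Let $\cP$ be the class of smooth functions on $\R^d$, with values in any Euclidean space, all of whose derivatives have polynomial growth. Put $\cL=\sum_i\lambda_i(\partial_i^2-x_i\partial_i)$. For $\phi\in\cP$, the chain rule gives
\begin{equation}\label{e:chain}
\sL[\phi(F)]=(\cL\phi)(F)+\sum_{i,j}U_{ij}\,\partial_i\partial_j\phi(F),\qquad|\sD[\phi(F)]|^2\le\|\Gamma\|_\op|\nabla\phi(F)|^2 .
\end{equation}

\section{Stein's equation and cumulants}\label{s:stein}

\subsection{Bounds for Stein's equation}

Write $\gamma(\phi)=E[\phi(N)]$. The semigroup generated by $\cL$ is
\[
Q_t\phi(x)=E\big[\phi\big(e^{-t\Lambda}x+(I-e^{-2t\Lambda})^{1/2}N\big)\big],
\]
and it satisfies $\partial_iQ_t=e^{-\lambda_it}Q_t\partial_i$. Bessel's inequality gives $|E[Y\otimes H_j(N)]|^2\le j!\,E|Y|^2$. We apply it after integrating by parts $j-r$ times with respect to $N$. Since $\lambda_i\ge1$, we obtain, for $\phi\in\cP$ and $0\le r\le j$,
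\begin{equation}\label{e:smooth}
\|\nabla^jQ_t\phi\|_\infty\le\frac{\sqrt{(j-r)!}\,e^{-rt}}{(e^{2t}-1)^{(j-r)/2}}\|\nabla^r\phi\|_\infty,\qquad
|\gamma(\nabla^j\phi)|\le\sqrt{(j-r)!}\,\|\nabla^r\phi\|_\infty .
\end{equation}
The Hermite projection $\Pi_n\phi=\sum_{j\le n}\frac1{j!}\langle\gamma(\nabla^j\phi),H_j\rangle$ commutes with $Q_t$ and satisfies $\nabla\Pi_n=\Pi_{n-1}\nabla$. For $\ell\ge0$ we shall use the quantity
\[
[\phi]_\ell=\sum_{j<\ell}|\gamma(\nabla^j\phi)|+\|\nabla^\ell\phi\|_\infty .
\]

As in Barbour's generator approach \cite{Bar}, the function $v_\phi=\int_0^\infty(Q_t\phi-\gamma(\phi))\,dt$ belongs to $\cP$ and solves Stein's equation $-\cL v_\phi=\phi-\gamma(\phi)$. From \eqref{e:smooth} and the commutation relation, for $j\ge1$,
\begin{equation}\label{e:v}
|\gamma(\nabla^jv_\phi)|\le|\gamma(\nabla^j\phi)|,\qquad
\|\nabla^jv_\phi\|_\infty\le\min\{\|\nabla^j\phi\|_\infty,\,2\|\nabla^{j-1}\phi\|_\infty\}.
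\end{equation}
Taking expectations in \eqref{e:chain} gives, for real-valued $h\in\cP$,
\begin{equation}\label{e:stein}
E[h(F)]-\gamma(h)=E\langle\nabla^2v_h(F),U\rangle .
\end{equation}

\begin{lem}\label{l:g}
Let $h\in\cP$ satisfy $\|\nabla^rh\|_\infty\le1$ for some $r\in\{0,1,2\}$, and put $g=\nabla^2v_h$. Then $|\gamma(\nabla^jg)|\le C$ for $j<k$, and
\[
\|Q_tg\|_\infty+\|\nabla Q_tg\|_\infty\le Ct^{-1/2}\quad(0<t\le1),\qquad
\|\nabla^kQ_tg\|_\infty\le Ce^{-kt}\quad(t\ge1).
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:smooth} and \eqref{e:v}. Next,
\[
Q_tg_{ab}=e^{(\lambda_a+\lambda_b)t}\int_t^\infty\partial_a\partial_bQ_sh\,ds .
\]
Hence, by \eqref{e:smooth}, for $t\le1$ and $j\le k$,
\[
\|\nabla^jQ_tg\|_\infty\le C\int_t^\infty e^{-s}\max(1,s^{-1-j/2})\,ds .
\]
This gives the second claim, and the third one for $t=1$. For $t>1$, apply \eqref{e:smooth} with $j=r=k$ to $Q_{t-1}Q_1g$.
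\end{proof}

\subsection{Cumulants}

Since $F$ is centered with identity covariance, $E[H_j(F)]$ is a sum of tensor products of cumulants, indexed by the partitions of $\{1,\dots,j\}$ into blocks of size at least $3$. In particular,
\begin{equation}\label{e:Pi}
E[\Pi_mh(F)]-\gamma(h)=\sum_{j=3}^m\frac1{j!}\big\langle\gamma(\nabla^jh),E[H_j(F)]\big\rangle,
\end{equation}
with $E[H_3(F)]=\kappa_3(F)$ and $E[H_4(F)]=\kappa_4(F)$. Matchings of diagrams, which appear in part (ii) of the next lemma, were used to bound cumulants by Schulte and Th\"ale \cite{ST}.

\begin{lem}\label{l:cum}
{\rm(i)} If $F$ is homogeneous, then $|\kappa_3(F)|\le2\sqrt\Delta$ and $|\kappa_4(F)|\le3\Delta$.

{\rm(ii)} If $M(F)\le1$ and $j\ge3$, then $|\kappa_j(F)|+|E[H_j(F)]|\le C_{j,q}M(F)$, where $C_{j,q}$ depends only on $j$ and $q$.
\end{lem}

\begin{proof}
(i) Here $E[F_aY]=E\langle\sD F_a,\sD Y\rangle$. Thus $\kappa_3(F)_{abc}=E[U_{ab}F_c]+E[U_{ac}F_b]$, and the first bound follows from Bessel's inequality and \eqref{e:U}. Likewise $\kappa_4(F)_{abce}=S_{ab,ce}+S_{ac,be}+S_{ae,bc}$, where
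\[
S_{ab,ce}=E[U_{ab}F_cF_e]=\sum_{0<n<2q}\Big(1-\frac n{2q}\Big)E[J_n(F_aF_b)J_n(F_cF_e)].
\]
The $d^2\times d^2$ matrix $S$ is positive semidefinite. Hence $|S|\le\operatorname{tr}S\le\Delta$, by \eqref{e:Delta}.

(ii) It is enough to bound $\kappa_j(F)$ for $j\ge4$. Split this tensor into at most $q^j$ blocks, according to the orders $(a_1,\dots,a_j)$ of the $j$ components involved. If one $a_l$ is the sum of the others, then every pairing gives a star, which is connected. The entries of the block are then moments appearing in $\cR(F)$, so its norm is at most $\cR(F)$.

Otherwise no pairing gives a star. Fix a connected pairing, and let $T$ be its contribution to the block. A connected graph with at least four vertices that is not a star has two disjoint edges. We extend them to a maximal matching, with $b\ge2$ edges. If two matched vertices $l,l'$ are joined by $r$ edges, then $2r<a_l+a_{l'}$ by connectedness. By \eqref{e:Delta}, the tensor
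\[
A=(f_i\otimes_rf_{i'})_{i,i':\ q_i=a_l,\ q_{i'}=a_{l'}}
\]
satisfies $|A|^2\le\Delta$. Call these tensors $A_1,\dots,A_b$.

Let $c$ be a unit tensor with the same indices as $T$. For each unmatched vertex $l$, contract the $l$th index of $c$ with the family $(f_i)_{i:\,q_i=a_l}$. These kernels are orthogonal and have norm at most $1$, so the resulting tensor $c'$ has norm at most $1$. By maximality, no two unmatched vertices are adjacent. Therefore $\langle c,T\rangle$ is a full contraction of $c',A_1,\dots,A_b$ in which each index is shared by two different tensors. Merging the tensors one at a time and applying the Cauchy--Schwarz inequality at each step (this is \cite[Lemma 4.1]{BBNP}), we get $|\langle c,T\rangle|\le\Delta^{b/2}\le\Delta$. The number of pairings is bounded in terms of $j$ and $q$.
\end{proof}

\section{The main estimates}\label{s:tech}

In the four lemmas of this section $\HH$ is finite-dimensional, so that $F$ is a polynomial in finitely many Gaussian variables. All random variables that we differentiate are then smooth, with derivatives of polynomial growth. No constant depends on $\dim\HH$.

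\subsection{A majorant and a weighted Poincar\'e inequality}

Define the finite sum
\[
\Theta=\sum_{j\ge0}(4\varrho)^{-j}\big(|\sD^jU|^2+|\sD^j\sL U|^2\big),\qquad\theta=E[\Theta].
\]

\begin{lem}\label{l:Theta}
One has $|U|^2+|\sL U|^2+(4\varrho)^{-1}|\sD U|^2\le\Theta$, $|\sD\Theta|\le4\sqrt\varrho\,\Theta$ and $\theta\le C\Delta$.
\end{lem}

\begin{proof}
The first bound is clear. Put $W=(U,\sL U)$ and $w_j=(4\varrho)^{-j/2}|\sD^jW|$, so that $\Theta=\sum_jw_j^2$. Then $|\sD\Theta|\le2\sqrt{4\varrho}\sum_jw_jw_{j+1}\le4\sqrt\varrho\,\Theta$. By \eqref{e:bern}, $E[w_j^2]\le2^{-j}(1+4\varrho^2)E|U|^2$, and we conclude with \eqref{e:U}.
\end{proof}

For $a\in\R$, set $\omega_a=\Theta(1+\Theta)^a$. This weight is nondecreasing in $a$, and
\begin{equation}\label{e:omega}
|\sD\omega_a|\le C(1+|a|)\,\omega_a,\qquad\|\Gamma\|_\op\le\varrho+\sqrt\Theta\le C(1+\Theta)^{1/2}.
\end{equation}

\begin{lem}[Weighted Poincar\'e inequality]\label{l:P}
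Let $\ell\ge0$ be an integer, $a\in\R$ and $\psi\in\cP$. Then
\[
E[\omega_a|\psi(F)|^2]\le C\,[\psi]_\ell^2\,E[\omega_{a+\ell}],
\]
where $C$ depends only on $\varrho,\ell,a$. If $\psi$ is a polynomial of degree at most $\ell$, one can replace $\omega_{a+\ell}$ by $\omega_{a+\ell/2}$.
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $\ell\ge1$. After subtracting a constant, we may assume that $\gamma(\psi)=0$. With $v=v_\psi$, \eqref{e:chain} gives
\[
\psi(F)=-\sL[v(F)]+\sum_{i,j}U_{ij}\partial_i\partial_jv(F).
\]
We take the scalar product with $\omega_a\psi(F)$ and integrate by parts:
\[
A^2:=E[\omega_a|\psi(F)|^2]\le E\big\langle\sD[\omega_a\psi(F)],\sD[v(F)]\big\rangle+E\big[\omega_a|\psi(F)|\,|U|\,|\nabla^2v(F)|\big].
\]
By \eqref{e:chain}, \eqref{e:omega} and the Cauchy--Schwarz inequality, $A^2\le C(B_1B_2+AB_2+AB_3)$, where
\[
B_1^2=E[\omega_{a+\frac12}|\nabla\psi(F)|^2],\quad B_2^2=E[\omega_{a+\frac12}|\nabla v(F)|^2],\quad B_3^2=E[\omega_{a+1}|\nabla^2v(F)|^2].
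\]
Hence $A\le C(B_1+B_2+B_3)$. By \eqref{e:v}, both $[\nabla\psi]_{\ell-1}$ and $[\nabla v]_{\ell-1}$ are at most $[\psi]_\ell$. So is $[\nabla^2v]_{\ell-2}$ when $\ell\ge2$, while $[\nabla^2v]_0\le2[\psi]_1$. The induction hypothesis now gives the first claim.

If $\psi$ is a polynomial of degree at most $\ell$, then so is $v$, and $B_3=0$ when $\ell=1$. The second claim follows by the same induction, because $\frac12+\frac{\ell-1}2=1+\frac{\ell-2}2=\frac\ell2$.
\end{proof}

\subsection{Localization and the backward flow}

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac15,\infty)$. Put $\chi=\zeta(\Theta)$ and $\Omega_0=\{\Theta<\frac14\}$. By Lemma \ref{l:Theta},
\begin{equation}\label{e:chi}
0\le1-\chi\le\1_{\{\Theta\ge1/8\}},\qquad|\sD\chi|\le C\Theta\1_{\Omega_0},\qquad
\tfrac12I\preceq\Gamma\preceq(\varrho+\tfrac12)I\ \text{ on }\Omega_0 .
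\end{equation}
For matrix-valued $\phi$ and $V$ we write $\langle\nabla^2\phi,V\otimes U\rangle=\sum_{a,b,i,j}V_{ab}U_{ij}\partial_i\partial_j\phi_{ab}$. The next lemma gains the one derivative that is needed for total variation.

\begin{lem}\label{l:gain}
If $\phi\in\cP$ is matrix-valued and $V$ is a random matrix of degree at most $2q$, then
\[
\big|E[\chi\langle\nabla^2\phi(F),V\otimes U\rangle]\big|\le C\sqrt\theta\,\|V\|_2\|\nabla\phi\|_\infty .
\]
\end{lem}

\begin{proof}
Let $B=\chi U\Gamma^{-1}$, extended by $0$ outside $\Omega_0$, and let $u_i=\sum_jB_{ij}\sD F_j$. For $\psi\in\cP$ we have $\langle u_i,\sD[\psi(F)]\rangle=\chi\sum_jU_{ij}\partial_j\psi(F)$. The expectation in the statement is therefore equal to
\[
\sum_{a,b,i}E\big[\partial_i\phi_{ab}(F)\big(V_{ab}\,\sd u_i-\langle\sD V_{ab},u_i\rangle\big)\big].
\]
In view of \eqref{e:ibp} and \eqref{e:bern}, it suffices to show that $\sum_i(|u_i|^2+|\sD u_i|^2)\le C\Theta$.

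Let $\Gamma'=(\langle\sD^2F_i,\sD^2F_j\rangle)_{i,j}$. Then
\[
\sum_i\big(|u_i|^2+|\sD u_i|^2\big)\le\|\Gamma\|_\op\big(|B|^2+2|\sD B|^2\big)+2\|\Gamma'\|_\op|B|^2 .
\]
Since $\sD\Gamma^{-1}=-\Gamma^{-1}(\sD U)\Gamma^{-1}$, Lemma \ref{l:Theta} and \eqref{e:chi} give $|B|+|\sD B|\le C\sqrt\Theta\,\1_{\Omega_0}$. Finally, $\sL\sD F_i=-(\lambda_i-\frac1p)\sD F_i$, so that applying $\sL$ to $\Gamma_{ij}$ yields
\[
2\Gamma'=\sL U+\Lambda\Gamma+\Gamma\Lambda-\tfrac2p\Gamma .
\]
Hence $\|\Gamma\|_\op+\|\Gamma'\|_\op\le C$ on $\Omega_0$.
\end{proof}

We now run the flow backwards on $U$. Put $V_t=\sum_ne^{nt/p}J_nU$, so that
\[
V_0=U,\qquad\partial_tV_t=-\sL V_t,\qquad\|V_t\|_2+\|\sD V_t\|_2\le Ce^{2\varrho t}\sqrt\theta .
\]
For matrix-valued $\phi\in\cP$, put $\phi_t=Q_t\phi$ and $\Phi_\phi(t)=E[\chi\langle\phi_t(F),V_t\rangle]$.

\begin{lem}\label{l:flow}
For all $t\ge0$,
\[
|\Phi_\phi'(t)|\le Ce^{2\varrho t}\,\theta\,\min\big\{[\phi_t]_k,\ \|\phi_t\|_\infty+\|\nabla\phi_t\|_\infty\big\}.
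\]
\end{lem}

\begin{proof}
Write $Y=\phi_t(F)$. By \eqref{e:chain},
\[
\Phi'_\phi(t)=E\big[\chi\big(\langle\sL Y,V_t\rangle-\langle Y,\sL V_t\rangle\big)\big]-E[\chi\langle\nabla^2\phi_t(F),V_t\otimes U\rangle].
\]
When the first expectation is integrated by parts, the terms containing $\langle\sD Y,\sD V_t\rangle$ cancel. Thus
\begin{equation}\label{e:deriv}
\Phi'_\phi(t)=\sum_{a,b}E\big\langle\sD\chi,\,Y_{ab}\sD(V_t)_{ab}-(V_t)_{ab}\sD Y_{ab}\big\rangle-E[\chi\langle\nabla^2\phi_t(F),V_t\otimes U\rangle].
\end{equation}
Put $\|\psi\|_*^2=E[\Theta\1_{\Omega_0}|\psi(F)|^2]$. By \eqref{e:chi}, $|\sD\chi|+\chi|U|\le C\sqrt\Theta\,\1_{\Omega_0}$. The two terms in \eqref{e:deriv} are therefore bounded, respectively, by
\[
Ce^{2\varrho t}\sqrt\theta\,\big(\|\phi_t\|_*+\|\nabla\phi_t\|_*\big)\qquad\text{and}\qquad Ce^{2\varrho t}\sqrt\theta\,\|\nabla^2\phi_t\|_* .
\]
For $\ell\le k$ we have $\Theta\1_{\Omega_0}\le C\omega_{-\ell}$, so Lemma \ref{l:P} gives $\|\psi\|_*\le C\sqrt\theta\,[\psi]_\ell$. Since $[\nabla^j\phi_t]_{k-j}\le[\phi_t]_k$ for $j\le2$, the first bound follows. For the second bound, use $\|\psi\|_*\le\sqrt\theta\,\|\psi\|_\infty$ in the first term of \eqref{e:deriv} and Lemma \ref{l:gain} in the second.
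\end{proof}

\subsection{An Edgeworth-type expansion}

The space $\HH$ is again arbitrary.

\begin{prop}\label{p:edge}
Let $h\in\cP$ be real-valued, with $\|\nabla^rh\|_\infty\le1$.
\begin{enumerate}
\item[\rm(i)] If $F$ is homogeneous and $r\in\{0,1,2\}$, then $|E[h(F)]-E[\Pi_4h(F)]|\le C\Delta$, with $C$ absolute.
\item[\rm(ii)] If $r\in\{0,1,2,m+1\}$, then $|E[h(F)]-E[\Pi_mh(F)]|\le C^q\Delta(1+\Delta)^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Project the kernels on the tensor powers of increasing finite-dimensional subspaces with dense union, and orthonormalize within each chaos. The resulting normalized vectors converge to $F$ in every $L^s$, by \eqref{e:hyper}. We may thus assume that $\dim\HH<\infty$.

Put $g=\nabla^2v_h$, $g_0=\Pi_{k-1}g=\nabla^2v_{\Pi_mh}$ and $g_1=g-g_0$. By \eqref{e:stein},
\begin{equation}\label{e:g0}
E\langle g_0(F),U\rangle=E[\Pi_mh(F)]-\gamma(h).
\end{equation}
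Moreover $\gamma(\nabla^jQ_tg_1)=0$ for $j<k$. Consequently, by Lemma \ref{l:g} if $r\le2$, and by \eqref{e:smooth} and \eqref{e:v} if $r=m+1=k+2$,
\begin{equation}\label{e:decay}
[Q_tg_1]_k=\|\nabla^kQ_tg\|_\infty\le Ce^{-kt}\qquad(t\ge1\text{ if }r\le2;\ \ t\ge0\text{ if }r=m+1).
\end{equation}
Repeated use of the mean value theorem gives $|\psi(x)|\le C_{d,k}[\psi]_k(1+|x|)^k$. Since $k>2\varrho$, it follows that
\begin{equation}\label{e:limit}
E\big[|Q_tg_1(F)|\,|V_t|\big]\to0\qquad(t\to\infty).
\end{equation}
In Steps 1--3 we assume that $r\le2$, and $O(\theta)$ denotes a quantity bounded by $C\theta$.

\smallskip\noindent{\it Step 1: localization.} We claim that
\begin{equation}\label{e:step1}
E[h(F)]-\gamma(h)=E[\chi\langle g(F),U\rangle]+O(\theta).
\end{equation}
If $r=1,2$, then $\|g\|_\infty\le2$ by \eqref{e:v}, and $(1-\chi)|U|\le C\Theta$ by \eqref{e:chi}. So \eqref{e:step1} follows from \eqref{e:stein}. If $r=0$, then $(1-\chi)|h(F)-\gamma(h)|\le16\,\Theta$, and \eqref{e:chain} gives
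\[
E[\chi(h(F)-\gamma(h))]=E\langle\sD\chi,\sD[v_h(F)]\rangle+E[\chi\langle g(F),U\rangle].
\]
The first term on the right is $O(\theta)$, by \eqref{e:chi} and $\|\nabla v_h\|_\infty\le2$.

\smallskip\noindent{\it Step 2: the high modes.} By \eqref{e:limit}, $\Phi_{g_1}(t)\to0$. Hence
\[
|E[\chi\langle g_1(F),U\rangle]|=|\Phi_{g_1}(0)|\le\int_0^1|\Phi_g'|\,dt+\int_0^1|\Phi'_{g_0}|\,dt+\int_1^\infty|\Phi'_{g_1}|\,dt .
\]
We apply Lemma \ref{l:flow} to each integrand. The first is at most $C\theta t^{-1/2}$, by Lemma \ref{l:g}. The second is at most $C\theta$, because $[Q_tg_0]_k\le\sum_{j<k}|\gamma(\nabla^jg)|\le C$. The third is at most $C\theta e^{-(k-2\varrho)t}$, by \eqref{e:decay}. Therefore $E[\chi\langle g_1(F),U\rangle]=O(\theta)$.

\smallskip\noindent{\it Step 3: the low modes.} We have $(1-\chi)^2\le9\,\omega_{-1}$, and $g_0$ is a polynomial of degree at most $k-1$ with $[g_0]_{k-1}\le C$. The polynomial case of Lemma \ref{l:P} yields
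\[
E\big[(1-\chi)|g_0(F)|\,|U|\big]\le3\sqrt\theta\,E[\omega_{-1}|g_0(F)|^2]^{1/2}\le C\sqrt\theta\,E[\omega_{(k-3)/2}]^{1/2}.
\]
Since $k\ge3$, we have $\theta\le E[\omega_{(k-3)/2}]$. Combining this with \eqref{e:g0}, \eqref{e:step1} and Step 2, we obtain
\begin{equation}\label{e:final1}
|E[h(F)]-E[\Pi_mh(F)]|\le C\,E[\omega_{(k-3)/2}].
\end{equation}
In the homogeneous case $k=3$, so the right-hand side is $C\theta\le C\Delta$. This proves (i).

\smallskip\noindent{\it Step 4: the case $r=m+1$.} Here we do not localize. Identity \eqref{e:deriv} also holds with $\chi$ replaced by $1$. Together with \eqref{e:stein}, \eqref{e:g0} and \eqref{e:limit}, it gives
\[
E[h(F)]-E[\Pi_mh(F)]=E\langle g_1(F),U\rangle=\int_0^\infty E\langle\nabla^2Q_tg_1(F),V_t\otimes U\rangle\,dt .
\]
By Lemma \ref{l:P} with $a=0$ and $\ell=k-2$, and by \eqref{e:decay}, the integrand is at most $Ce^{-(k-2\varrho)t}\sqrt\theta\,E[\omega_{k-2}]^{1/2}$ in absolute value.

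This bound and \eqref{e:final1} show that, for every $r$ in (ii), the quantity to be estimated is at most $CE[\omega_k]\le C(\theta+E[\Theta^{k+1}])$. As $\Theta\ge0$ has degree at most $4q$, \eqref{e:hyper} gives $E[\Theta^{k+1}]\le C^q\theta^{k+1}$. This proves (ii).
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:upper}}

Replacing $h$ by $Q_sh$ and letting $s\to0$, we may assume that $h\in\cP$. By \eqref{e:smooth}, $|\gamma(\nabla^jh)|\le\sqrt{j!}$ for $j\ge3$.

In the homogeneous case, \eqref{e:Pi} reads
\[
E[\Pi_4h(F)]=\gamma(h)+\tfrac16\langle\gamma(\nabla^3h),\kappa_3(F)\rangle+\tfrac1{24}\langle\gamma(\nabla^4h),\kappa_4(F)\rangle,
\]
where $\gamma(\nabla^3h)=E[h(N)H_3(N)]$. Proposition \ref{p:edge}(i) and Lemma \ref{l:cum}(i) now give \eqref{e:edge}, and hence \eqref{e:main}.

For (ii), note that $\varrho$ takes finitely many values once $q$ is fixed. If $M(F)\le1$, the result follows from Proposition \ref{p:edge}(ii), \eqref{e:Pi} and Lemma \ref{l:cum}(ii). Suppose that $M(F)>1$. Then $d_0(F,N)\le2\le2M(F)$. For $r=1,2$, \eqref{e:stein}, \eqref{e:v} and \eqref{e:U} give $d_r(F,N)\le2\varrho\sqrt\Delta\le2qM(F)$.\qed

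\subsection{Proof of Theorem \ref{t:lower}}

In this proof $C$ may depend on $d$ and $\varrho$. We first claim that, for real-valued $h\in\cP$,
\begin{equation}\label{e:weighted}
|E[h(F)]-E[h(N)]|\le A\,M(F)\,[h]_{m+1},
\end{equation}
where $A\ge1$ depends only on $d$ and $q$, and $A=C^q$ in the homogeneous case. Indeed, $\Delta\le d^29^q$ by \eqref{e:hyper}, so Proposition \ref{p:edge}(ii) with $r=m+1$ controls $E[h(F)]-E[\Pi_mh(F)]$. The terms of \eqref{e:Pi} are controlled by Lemma \ref{l:cum}. The only case not covered by that lemma is a non-homogeneous $F$ with $M(F)>1$, and there \eqref{e:hyper} bounds $|E[H_j(F)]|$ in terms of $d$ and $q$. This proves \eqref{e:weighted}.

Consider the following polynomials $w$: the monomials $x_ax_bx_c$, the polynomial $|x|^4$, and one monomial $x_jx_{i_1}\cdots x_{i_\ell}$ for each resonance. There are at most $C$ of them, and their degrees are at most $m$. A resonant monomial has Gaussian mean zero, since $j\notin\{i_1,\dots,i_\ell\}$. Hence
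\[
M(F)\le\sum_w|E[w(F)]-E[w(N)]| .
\]
Fix $\xi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball, and put $w_T(x)=w(x)\xi(x/T)$ for $T\ge1$. We have
\[
\|\nabla^{m+1}(w-w_T)\|_\infty=\|\nabla^{m+1}w_T\|_\infty\le C/T .
\]
The derivatives of $w-w_T$ vanish on $\{|x|\le T\}$ and have polynomial growth uniformly in $T$, so their Gaussian means are also $O(1/T)$. Thus $[w-w_T]_{m+1}\le C/T$.

On the other hand, $\|\nabla^rw_T\|_\infty\le CT^m$ for $r\le2$, and $\|\partial_1\cdots\partial_dw_T\|_{L^1(\R^d)}\le CT^m$. If $d_*$ is any of the four distances, it follows that $|E[w_T(F)]-E[w_T(N)]|\le CT^md_*(F,N)$; for $d_{Kol}$ we integrate by parts once in each variable. By \eqref{e:weighted},
\[
M(F)\le CT^md_*(F,N)+CA\,M(F)/T .
\]
We may assume that $C\ge1$. Choosing $T=2CA$ gives $d_*(F,N)\ge M(F)/(2C(2CA)^m)$. In the homogeneous case $m=4$ and $A=C^q$, which gives the last assertion.\qed

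\section{Examples: sharpness of the bounds}\label{s:ex}

The letters $Z$ denote independent standard Gaussian variables or vectors taken from the isonormal process. The variable $n^{-1/2}\sum_{l=1}^nZ_{l,1}\cdots Z_{l,q}$ belongs to the $q$th chaos. It is symmetric, with variance $1$ and fourth cumulant $(3^q-3)/n$. As $n\to\infty$, it converges to $\mathcal N(0,1)$ in total variation and in all moments. Below, $G$ is a vector of independent variables of this form, with the required orders, and $\sigma=\sqrt{1-\varepsilon^2}$.

\subsection{Large orders: proof of Theorem \ref{t:sharp}(i)}

Let $Y=Z_1\cdots Z_q$ be independent of $G$ and $N$. Take $\varepsilon^4=\tau3^{-q}$ and $F=\varepsilon Y+\sigma G$. Then $\kappa_3(F)=0$, and $\kappa_4(F)\to\tau(1-3^{1-q})\in[\frac23\tau,\tau)$ as $n\to\infty$.

Let $\varphi_\sigma$ be the density of $\sigma N$. Since $E[Y]=0$ and $E[Y^2]=1$, Taylor's formula gives
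\[
\|E[\varphi_\sigma(\cdot-\varepsilon Y)]-\varphi_\sigma\|_{L^1}\le\tfrac12\varepsilon^2\|\varphi_\sigma''\|_{L^1}.
\]
As $\sigma^2\ge\frac23$, this is at most $C\varepsilon^2$, and so is $d_{TV}(\sigma N,N)$. Therefore $d_{TV}(F,N)\le d_{TV}(G,N)+C\varepsilon^2$, and it remains to take $n$ large.\qed

\subsection{Large dimensions: proof of Theorem \ref{t:sharp}(ii)}

We adapt the spiked tensor model of Montanari and Richard \cite{MR}. Let $d=\nu^q$ and $Y=Z^{(1)}\otimes\dots\otimes Z^{(q)}$, where the $Z^{(j)}$ are standard Gaussian vectors in $\R^\nu$, independent of $G$. The vector $Y$ is symmetric, homogeneous and normalized. If $Y'$ is an independent copy, then
\[
|E[Y^{\otimes4}]|^2=E\langle Y,Y'\rangle^4=(3\nu(\nu+2))^q\le9^qd^2 .
\]
Also $|E[N^{\otimes4}]|^2=3d(d+2)\le9d^2$. Hence $|\kappa_4(Y)|\le(3^q+3)d$.

Let $\|x\|_\inj$ be the supremum of $\langle x,u_1\otimes\dots\otimes u_q\rangle$ over unit vectors $u_j\in\R^\nu$. Restricting the $u_j$ to a $\frac1{2q}$-net of the sphere, of cardinality at most $(1+4q)^\nu$, loses at most a factor $2$. A union bound then gives $K=K(q)$ such that $P(\|N\|_\inj\le K\sqrt\nu)\to1$ as $\nu\to\infty$.

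For large $\nu$, put $\varepsilon=3K\nu^{-(q-1)/2}$ and $F=\varepsilon Y+\sigma G$. We take $n$ so large that $d_{TV}(G,N)\le1/\nu$ and $|\kappa_4(G)|\le\nu^{2-q}$. Then $\kappa_3(F)=0$ and $|\kappa_4(F)|=O(\nu^{2-q})=O(d^{-1+2/q})$. But
\[
\nu^{-1/2}\|\varepsilon Y\|_\inj=3K\prod_{j=1}^q\nu^{-1/2}|Z^{(j)}|\longrightarrow3K\quad\text{in probability}.
\]
By the triangle inequality, $P(\|F\|_\inj\le K\sqrt\nu)\to0$. Hence $d_{TV}(F,N)\to1$.\qed

\subsection{Resonances: proof of Theorem \ref{t:sharp}(iii) and Corollary \ref{c:barrier}}

Let $(j,i_1,\dots,i_\ell)$ be a resonance, and let $\alpha_i$ be the multiplicity of $i$ among $i_1,\dots,i_\ell$. Put $W(x)=\prod_iH_{\alpha_i}(x_i)/\sqrt{\alpha_i!}$, with one-dimensional Hermite polynomials. Then $\cL W=-\lambda_jW$, and $W$ involves only coordinates of order smaller than $q_j$.

As $n\to\infty$ we have $\Delta(G)\to0$. By \eqref{e:chain}, \eqref{e:U} and \eqref{e:hyper} applied to $G$, it follows that $(\sL+\lambda_j)W(G)\to0$ in $L^2$. Hence $W(G)-J_{q_j}W(G)\to0$ in every $L^s$. Let $Y$ be $J_{q_j}W(G)$ divided by its $L^2$ norm, which tends to $1$. The variable $Y$ is orthogonal to every $G_i$: either $q_i\ne q_j$, or $G_i$ is independent of $W(G)$. Replacing $G_j$ by $\sigma G_j+\varepsilon Y$ therefore gives a normalized vector $F$ with the prescribed orders.

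For every polynomial $w$,
\[
\lim_{n\to\infty}E[w(F)]=E[w(N)]+\varepsilon E[\partial_jw(N)W(N)]+O(\varepsilon^2).
\]
The coefficient of $\varepsilon$ vanishes if $\deg w\le\ell$, by orthogonality. It also vanishes for $w=|x|^4$, by parity in $x_j$. For $w=x_jx_{i_1}\cdots x_{i_\ell}$ it equals $\prod_i\sqrt{\alpha_i!}\ge1$. For $\varepsilon$ small and $n=n(\varepsilon)$ large, $\Delta(F)$ and the cumulants of orders $3,\dots,\ell$ are thus $O(\varepsilon^2)$, while $\cR(F)\ge\varepsilon/2$. Theorem \ref{t:lower} completes the proof of (iii).

The ``only if'' part of Corollary \ref{c:barrier} follows by taking $\ell\ge4$. Conversely, if all resonances have length $3$, then $\cR(F)\le|\kappa_4(F)|$, so that $M(F)\le|\kappa_3(F)|+(d+1)|\kappa_4(F)|$. Moreover $|\kappa_4(F)|\le C_{d,q}M(F)$, by Lemma \ref{l:cum}(ii) if $M(F)\le1$ and by \eqref{e:hyper} otherwise. Theorems \ref{t:upper} and \ref{t:lower} give the result.\qed

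\end{document}
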